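\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[cmtip,all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{IntroThm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Mot}{{\mathsf M}}
\newcommand{\mov}{{\mathfrak m}}
\newcommand{\fix}{{\mathfrak f}}
\newcommand{\BM}{{\operatorname{B.M.}}}
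\newcommand{\vir}{{\operatorname{vir}}}
\newcommand{\gen}{{\operatorname{gen}}}
\newcommand{\ind}{{\operatorname{ind}}}
\newcommand{\id}{{\operatorname{Id}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\EM}{EM}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title[A short proof of virtual localization]{A short proof of virtual localization in equivariant Witt cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Levine's virtual localization theorem for Witt sheaf cohomology and actions of the normalizer of the torus in $\SL_2$. Instead of pulling the virtual class back to the fixed locus, we push a class forward from the fixed locus of the smooth ambient scheme. This makes Vistoli's lemma, the double deformation space and refined Gysin maps unnecessary.
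\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

For a torus acting on a smooth variety, the localization formula of Edidin--Graham \cite{EG} recovers the equivariant fundamental class from the fixed locus and its normal bundle. Graber and Pandharipande \cite{GP} proved the corresponding formula for the virtual class of an equivariant perfect obstruction theory. Levine \cite{LevineAB, LevineVL} found analogs of both results for Witt sheaf cohomology, in which the torus is replaced by the normalizer $N$ of the diagonal torus $T_1\subset\SL_2$. The virtual formula has been used to compute quadratic Donaldson--Thomas invariants \cite{LV}. Our purpose is to give a simpler proof of it.

In the statement, $|X|^N_j$ is the union of the $N$-stable irreducible components of $X^{T_1}$ that lie in the $j$th component $Y_j$ of $Y^{T_1}$, and $i_j$ is its inclusion in $X$. The fixed part of $i_j^*E_\bullet$ gives a perfect obstruction theory $\phi_j$, and the moving part gives the class $e_N(N^\vir_{i_j})=e_N(\V(i_j^*E_0^\mov))\cdot e_N(\V(i_j^*E_1^\mov))^{-1}$. We write $e\in H^2(BN,\sW)$ for the Euler class of the standard representation. The integer $M_0$ is one for which push-forward from $\amalg_j|X|^N_j$ to $X$ becomes bijective on inverting $M_0e$. The integers $M^X_j$ and $M^Y_j$ come from the Euler classes of the moving parts of $E_\bullet$ and $T_Y$. These integers and the notion of a strict action are recalled in \S\ref{sec:VirLoc}.

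\begin{IntroThm}[Levine {\cite[Theorem 6.7]{LevineVL}}, see Theorem~\ref{thm:VirLoc}]\label{IntroThm}
Let $k$ be a field and let $\sE=\EM(\sW_*)\in\SH(k)$ be the spectrum representing Witt sheaf cohomology. Let $X\subset Y$ be an equivariant closed immersion of quasi-projective $k$-schemes with $N$-action, with $Y$ smooth and the action on $X$ strict. Let $\phi\colon E_\bullet\to L_{X/k}$ be an $N$-linearized perfect obstruction theory, and put $M=M_0\cdot\prod_{i,j}M^X_jM^Y_i$. Then
\[
[X,\phi]^\vir_N=\sum_{j=1}^s i_{j*}\big([|X|^N_j,\phi_j]^\vir_N\cap e_N(N^\vir_{i_j})^{-1}\big)
\]
in $\sE^\BM_N(X/BN,E_\bullet)[1/Me]$.
\end{IntroThm}

The usual proofs of such formulas compute a Gysin pull-back of the virtual class to the fixed locus. The virtual class and the pull-back are each defined by a deformation to the normal cone, and the difficulty lies in comparing the two deformations. Graber and Pandharipande use a rational equivalence of Vistoli \cite{Vistoli}. Levine follows them, after proving a motivic version of Vistoli's lemma on a double deformation space \cite[\S2]{LevineVL}; D'Angelo \cite{DAngelo} extends the result to other $\SL$-oriented theories. For torus actions, Chang--Kiem--Li \cite{CKL}, and after them Qu \cite{Qu} and Kiem--Park \cite{KP}, use the functoriality of virtual pull-backs \cite{Manolache}, which also rests on a double deformation. Aranha--Khan--Latyntsev--Park--Ravi \cite{AKLPR} construct a localized Gysin map for oriented theories by derived methods, and prove a functoriality formula for it. In $K$-theory there is also a proof by blowing up quasi-smooth derived schemes, due to Zhao \cite[Appendix C]{Zhao}.

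We never pull back the virtual class, so there is no second deformation. The virtual class is the image of $[Y]$ under a homomorphism built from one specialization, one push-forward and three homotopy invariance isomorphisms. This homomorphism is linear over the cohomology of $Y$. We apply it to a class pushed forward from $Y_j$, which by Poincar\'e duality has the form $\theta\cap[Y]$. By linearity, the result is $\theta\cap[X,\phi]^\vir_N$. Since specialization commutes with push-forward, the result can also be computed on the fixed locus, and there one needs only the formula for push-forward along the zero section of a vector bundle. Cancelling $\theta$ gives the theorem.

The closest precedent we know is \cite[\S2]{GP}, which treats the zero scheme of a section of a vector bundle on $Y$ by applying the refined Euler class to the localization formula for $Y$. The plan of first writing the virtual class as a push-forward and then solving for its components is taken from \cite{CKL}. From \cite{LevineVL} we use only definitions. From \cite{LevineAB} we use the set-up of the equivariant theory and the results that provide the integers in the statement. We do not use the Bott residue theorem for $Y$.

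In \S\ref{sec:Prelim} we list the standard properties of Borel--Moore homology that we need, and in \S\ref{sec:Push} we prove two lemmas on push-forward. In \S\ref{sec:VirClass} we recall the virtual class and carry out the computation on the fixed locus. The theorem is proved in \S\ref{sec:VirLoc}.

\section{Preliminaries and conventions}\label{sec:Prelim}

All schemes are quasi-projective over $k$, and $\sE=\EM(\sW_*)$. The standing assumptions on $k$ in \cite{LevineAB} and \cite[\S6]{LevineVL} (characteristic $\neq2$, perfect) enter only through the results we quote.

\subsection{Cohomology and Borel--Moore homology}
A \emph{twist} on a scheme $S$ is a virtual locally free sheaf. For a morphism $p_S\colon S\to B$ and a twist $v$ on $S$, set
\[
\sE(S,v)=\Hom_{\SH(S)}(1_S,\Sigma^v\sE_S),\qquad
\sE^\BM(S/B,v)=\Hom_{\SH(S)}(\Sigma^v1_S,p_S^!\sE_B),
\]
where $\sE_S$ and $\sE_B$ are the pull-backs of $\sE$. The rank of $v$ records the degree: if $S$ is smooth over $k$ and $v$ has rank $r$, then $\sE(S,v)=H^r(S,\sW(\det v))$. Cap product with a class in $\sE(S,w)$ maps $\sE^\BM(S/B,v)$ to $\sE^\BM(S/B,v-w)$. A locally free sheaf $\sV$, with vector bundle $V=\V(\sV)=\Spec\Sym^*\sV$, has an Euler class $e(V)=e(\sV)\in\sE(S,\sV)$. Pull-backs of twists and of cohomology classes are usually left out of the notation.

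We use the following standard facts; see \cite[\S\S2, 3.1, 4.2]{DJK}.
\begin{enumerate}
\item[(P1)] A closed immersion $f\colon S'\to S$ and a smooth morphism $p\colon P\to S$ induce maps
\begin{align*}
f_*&\colon\sE^\BM(S'/B,v)\to\sE^\BM(S/B,v),\\
p^!&\colon\sE^\BM(S/B,v)\to\sE^\BM(P/B,v+\Omega_p).
\end{align*}
These are functorial, commute with each other in cartesian squares, and commute with cap product by classes on $S$.
\item[(P2)] (Homotopy invariance.) If $p$ is a torsor under a vector bundle $\V(\sV)$, then $\Omega_p=p^*\sV$ and $p^!$ is bijective.
\item[(P3)] (Zero section.) If $p\colon V\to S$ is a vector bundle with zero section $z$, then $z_*a=p^!(e(V)\cap a)$.
\item[(P4)] (Duality and self-intersection.) Let $Y$ be smooth over $B$, with fundamental class $[Y]=p_Y^!(1)$. Then $\theta\mapsto\theta\cap[Y]$ is a bijection $\sE(Y,w)\to\sE^\BM(Y/B,\Omega_{Y/B}-w)$. Let $g\colon Z\to Y$ be a closed immersion of smooth $B$-schemes with conormal sheaf $\sN$. If $\epsilon\in\sE(Z,w-\sN)$ and $\theta\cap[Y]=g_*(\epsilon\cap[Z])$, then $\theta|_Z=e(\sN)\epsilon$ and $\theta|_{Y\setminus Z}=0$.
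\end{enumerate}
All of these operations commute with base change along a smooth morphism $B'\to B$.

\subsection{Twists}\label{subsec:Twists}
The spectrum $\sE$ is $\SL$-oriented; see \cite{Anan} and \cite[\S3]{LevineAB}. The groups above therefore depend on $v$ only through the line bundle $\det v$, graded by the rank of $v$. Moreover, a twist $v$ of rank zero whose determinant is given as a square has a natural invertible Thom class in $\sE(S,v)$.

Moving a summand of even rank past another summand produces no sign, and a cohomology class whose twist has even rank is central. Apart from those built into the definition of the virtual class, the identifications of twists made below only split off, move or cancel summands of even rank. We leave them implicit.

\subsection{The algebraic Borel construction}\label{subsec:Borel}
Let $U_n$ be the scheme of $2\times(2+n)$ matrices of rank two, and let $B_n=N\backslash U_n$. An $N$-scheme $S$ gives a $B_n$-scheme $S_n=S\times^NU_n$, and an $N$-linearized twist $v$ descends to a twist $v_n$ on $S_n$. The equivariant groups are
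\[
\sE_N(S,v)=\varprojlim_n\sE(S_n,v_n),\qquad
\sE^\BM_N(S,v)=\varprojlim_n\sE^\BM(S_n/B_n,v_n);
\]
the second is also written $\sE_N^\BM(S/BN,v)$. The transition maps are the pull-backs along $B_n\to B_{n+1}$. This map is the zero section of the vector bundle $B_n^+=N\backslash(U_n\times\A^2)$ over $B_n$, followed by an open immersion $B_n^+\subset B_{n+1}$. So a transition map is base change along $B_n^+\to B_{n+1}$, followed by the inverse of base change along $B_n^+\to B_n$.

Both of these morphisms are smooth. Hence any operation that commutes with smooth base change passes to the limit, as does any identity between such operations. In particular, (P1)--(P4) and \S\ref{subsec:Twists} hold for the equivariant groups.

From now on, schemes, morphisms, sheaves and Euler classes are $N$-equivariant unless we say otherwise. We regard $e$ as an element of $\sE_N(\Spec k,\sO^2)$, and $[1/Me]$ denotes the colimit under multiplication by $Me$.

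\section{Two lemmas on push-forward}\label{sec:Push}

\subsection{Specialization}
We recall the specialization map of \cite[\S3.2]{DJK}, working first over a base $B$ with no group action. Let $X\subset Y$ be a closed subscheme with ideal sheaf $\sI$, and let
\[
\Def_XY=\Spec_Y\bigoplus_{n\in\Z}\sI^nt^{-n},\qquad \sI^n=\sO_Y\text{ for }n\le0.
\]
The closed subscheme $t=0$ is the normal cone $C_{X/Y}$, and its complement is $Y\times\G_m$.

For a $Y$-scheme $q\colon S\to Y$, put $\Mot(S)=q_!1_S\in\SH(Y)$. Put $K=p_Y^!\sE_B$. For a twist $v$ on $Y$, adjunction gives
\begin{equation}\label{eqn:Adj}
\sE^\BM(S/B,v)=\Hom_{\SH(Y)}(\Mot(S),\Sigma^{-v}K).
\end{equation}
Push-forward along a closed immersion $S'\subset S$ is precomposition with the restriction map $\Mot(S)\to\Mot(S')$. The specialization map
\[
\spe_{X/Y}\colon\sE^\BM(Y/B,v)\to\sE^\BM(C_{X/Y}/B,v)
\]
is precomposition with
\begin{equation}\label{eqn:Sp}
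\Mot(C_{X/Y})\xrightarrow{\ \partial\ }\Mot(Y\times\G_m)[1]\xrightarrow{\ \vartheta\ }\Mot(Y).
\end{equation}
Here $\partial$ is the boundary map in the localization triangle for $C_{X/Y}\subset\Def_XY$, and $\vartheta$ is given by the coordinate $t$. All we need to know about $\vartheta$ is that it is pulled back from $\SH(k)$.

The formation of \eqref{eqn:Sp} commutes with flat base change on $Y$. So specialization commutes with restriction to open subschemes of $Y$, and by \S\ref{subsec:Borel} it is defined on the equivariant groups.

\begin{lemma}\label{lem:Sp}
1. For $\theta\in\sE_N(Y,w)$ and $a\in\sE^\BM_N(Y,v)$, we have
\[
\spe_{X/Y}(\theta\cap a)=\theta\cap\spe_{X/Y}(a).
\]
2. Let $g\colon Z\to Y$ be a closed immersion, and let $\tilde g\colon C_{X\cap Z/Z}\to C_{X/Y}$ be the induced closed immersion. Then
\[
\spe_{X/Y}\circ g_*=\tilde g_*\circ\spe_{X\cap Z/Z}.
\]
\end{lemma}

\begin{proof}
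By \S\ref{subsec:Borel}, we may work over a base $B$ with no group action.

1. The object $K$ is a module over $\sE_Y$, so $\theta$ gives a map $K\to\Sigma^wK$. For every $Y$-scheme $S$, cap product with $\theta$ corresponds under \eqref{eqn:Adj} to postcomposition with this map. Postcomposition commutes with precomposition by \eqref{eqn:Sp}.

2. The surjections $\sI^n\to(\sI\sO_Z)^n$ define a closed immersion $h\colon\Def_{X\cap Z}Z\to\Def_XY$. It restricts to $\tilde g$ over $t=0$ and to $g\times\id$ over $t\neq0$. Consider the following diagram, whose vertical arrows are restriction maps:
\[
\xymatrix{
\Mot(C_{X/Y})\ar[r]^-\partial\ar[d]&\Mot(Y\times\G_m)[1]\ar[r]^-\vartheta\ar[d]&\Mot(Y)\ar[d]\\
\Mot(C_{X\cap Z/Z})\ar[r]^-\partial&\Mot(Z\times\G_m)[1]\ar[r]^-\vartheta&\Mot(Z).
}
\]
The left square commutes by naturality of the localization triangle, applied to $1\to h_*1$, and base change for $h_*$. The right square commutes by naturality of $\id\to g_*g^*$, applied to $\vartheta$. Now apply $\Hom_{\SH(Y)}(-,\Sigma^{-v}K)$.
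\end{proof}

Both assertions are familiar properties of boundary maps; compare \cite[\S2.2]{DJK} and, for the second, \cite[Proposition 4.2(a)]{Fulton}.

\subsection{Torsors under vector bundles}
The next lemma is an elementary case of the excess intersection formula.

\begin{lemma}\label{lem:Torsor}
Consider a commutative square
\[
\xymatrix{
P'\ar[r]^u\ar[d]_{p'}&P\ar[d]^p\\
S'\ar[r]^f&S
}
\]
in which $f$ is a closed immersion and $p$, $p'$ are torsors under vector bundles $V$, $V'$. Suppose that $f^*V=V'\oplus V''$, with $V''=\V(\sV'')$ of even rank, and that $u$ commutes with the action of $V'$. Then $u$ is a closed immersion, and for every twist $v$ on $S$ and every $a\in\sE^\BM_N(S',v+\sV'')$ we have
\[
u_*p'^!(a)=p^!f_*(e(V'')\cap a).
\]
\end{lemma}

\begin{proof}
The map $P'\times_{S'}V''\to P\times_SS'$, $(x,y)\mapsto u(x)+y$, is a morphism of $f^*V$-torsors, hence an isomorphism. So $u$ is the zero section of the vector bundle $r\colon P'\times_{S'}V''\to P'$, followed by the base change $\tilde f\colon P\times_SS'\to P$ of $f$. Also, $p'r$ is the base change of $p$. By (P3) and (P1),
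\[
u_*p'^!(a)=\tilde f_*r^!p'^!(e(V'')\cap a)=p^!f_*(e(V'')\cap a).\qedhere
\]
\end{proof}

\section{Virtual fundamental classes}\label{sec:VirClass}

\subsection{The construction}
Let $X\subset Y$ be a closed subscheme with ideal sheaf $\sI$, with $Y$ smooth over $k$. As in \cite[\S6]{LevineVL}, we represent the perfect obstruction theory by a map of complexes
\[
\phi\colon(E_1\xrightarrow{\delta}E_0)\to(\sI/\sI^2\xrightarrow{d}\Omega_Y|_X),
\]
with $E_0$ and $E_1$ locally free. We write $E_\bullet$ also for the twist $E_0-E_1$. The condition on $\phi$ is the exactness of
\begin{equation}\label{eqn:Cone}
E_1\xrightarrow{(\phi_1,\delta)}\sI/\sI^2\oplus E_0\xrightarrow{d-\phi_0}\Omega_Y|_X\to0.
\end{equation}
Nothing below depends on the sign convention chosen for this mapping cone.

Put $C=C_{X/Y}$, $V_i=\V(E_i)$ and $D=C\times_XV_0$. The second map in \eqref{eqn:Cone} defines a free action of $T_Y|_X$ on $D$. The first defines an invariant map $D\to V_1$, which embeds the quotient $Q$ as a closed subcone of $V_1$; see \cite{BF} and \cite[\S1]{GP}, where $Q$ is called $D^\vir$. This gives a diagram of $X$-schemes
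\begin{equation}\label{eqn:Zigzag}
C\xleftarrow{\ \pi_1\ }D\xrightarrow{\ \pi_2\ }Q\xrightarrow{\ \iota\ }V_1\xrightarrow{\ p\ }X,
\end{equation}
in which $\iota$ is a closed immersion and $\pi_1$, $\pi_2$, $p$ are torsors under $V_0$, $T_Y|_X$, $V_1$, respectively.

Let $S\subset X$ be a closed subscheme and $v$ a twist on $S$. Restricting \eqref{eqn:Zigzag} to $S$ and using (P2), we define
\[
\Psi_S=(p^!)^{-1}\iota_*(\pi_2^!)^{-1}\pi_1^!\colon\ \sE^\BM_N(C|_S,v+\Omega_Y)\to\sE^\BM_N(S,v+E_\bullet).
\]
By (P1), $\Psi_S$ commutes with cap product by classes on $S$, and for twists $v$ on $X$ we have
\begin{equation}\label{eqn:PsiPush}
\Psi_X\circ(C|_S\hookrightarrow C)_*=(S\hookrightarrow X)_*\circ\Psi_S.
\end{equation}

\begin{definition}
The class of the normal cone is $[C_{X/Y}]=\spe_{X/Y}[Y]$, and the \emph{virtual fundamental class} is
\[
[X,\phi]^\vir_N=\Psi_X[C_{X/Y}]\in\sE^\BM_N(X,E_\bullet).
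\]
\end{definition}

The $n$th term of this class is the Graber--Pandharipande class of $X_n$ over $B_n$, so this is the class of \cite[Definition 4.3 and \S5]{LevineVL}. The compatibility of the terms as $n$ varies is already contained in \S\ref{subsec:Borel}.

\subsection{The fixed locus}\label{subsec:Fixed}
Let $\sigma=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in N$. On an $N$-scheme with trivial $T_1$-action, a locally free sheaf splits into weight spaces, $\sV=\bigoplus_m\sV_m$. Its fixed part is $\sV^\fix=\sV_0$ and its moving part is $\sV^\mov=\bigoplus_{m\ne0}\sV_m$. Since $\sigma$ exchanges $\sV_m$ and $\sV_{-m}$, the moving part has even rank on each $N$-stable connected component.

The scheme $Y^{T_1}$ is smooth \cite[Theorem 5.4]{Fogarty}. Let $Z$ be an $N$-stable connected component of it. The fixed part of $\Omega_Y|_Z$ is $\Omega_Z$, and the moving part is the conormal sheaf $\sN$ of $Z$. Let $F$ be a union of $N$-stable connected components of $X\cap Z$, with ideal sheaf $\sJ\subset\sO_Z$. We write $E_i^\fix$ and $E_i^\mov$ for the two parts of $E_i|_F$, and set
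\[
e_0=e(E_0^\mov),\qquad e_1=e(E_1^\mov),\qquad e_Y=e(\sN).
\]
The surjection $(\sI/\sI^2)|_F\to\sJ/\sJ^2$ kills the moving part of its source, since $T_1$ acts trivially on its target. Together with the projections onto fixed parts, it therefore gives a commutative diagram
\begin{equation}\label{eqn:FixedCone}
\vcenter{\xymatrix{
E_1|_F\ar[r]\ar@{->>}[d]&(\sI/\sI^2)|_F\oplus E_0|_F\ar[r]\ar@{->>}[d]&\Omega_Y|_F\ar@{->>}[d]\\
E_1^\fix\ar[r]&\sJ/\sJ^2\oplus E_0^\fix\ar[r]&\Omega_Z|_F.
}}
\end{equation}
The bottom row is the sequence \eqref{eqn:Cone} of the induced perfect obstruction theory $\phi_F$ on $F\subset Z$; see \cite[Proposition 1]{GP}.

The following identity holds before any localization.

\begin{proposition}\label{prop:Fixed}
Let $c\colon C_{F/Z}\to C|_F$ be the natural closed immersion, and put $\beta=\Psi_F(c_*[C_{F/Z}])\in\sE^\BM_N(F,E_\bullet-\sN)$. Then
\[
e_0\cap\beta=e_Ye_1\cap[F,\phi_F]^\vir_N.
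\]
\end{proposition}

\begin{proof}
We use primes for the diagram \eqref{eqn:Zigzag} of $\phi_F$, so that $C'=C_{F/Z}$. The first two vertical maps of \eqref{eqn:FixedCone} induce closed immersions $u_1\colon V_1'\to V_1|_F$ and $u\colon D'\to D|_F$; the latter is the product of $c$ and $V_0'\subset V_0|_F$. By the right square of \eqref{eqn:FixedCone}, $u$ commutes with the action of $T_Z|_F$, so it descends to a map $f\colon Q'\to Q|_F$. By the left square, $\iota f=u_1\iota'$, so $f$ is a closed immersion. We obtain a commutative diagram
\[
\xymatrix{
C'\ar[d]_c&D'\ar[l]_{\pi_1'}\ar[r]^{\pi_2'}\ar[d]^u&Q'\ar[r]^{\iota'}\ar[d]^f&V_1'\ar[r]^{p'}\ar[d]^{u_1}&F\ar@{=}[d]\\
C|_F&D|_F\ar[l]_{\pi_1}\ar[r]^{\pi_2}&Q|_F\ar[r]^\iota&V_1|_F\ar[r]^p&F.
}
\]
Lemma~\ref{lem:Torsor} applies to the first, second and fourth squares, with $\sV''$ equal to $E_0^\mov$, $\sN$ and $E_1^\mov$, respectively.

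Define $[Q']$ by $\pi_2'^![Q']=\pi_1'^![C']$, so that $\iota'_*[Q']=p'^![F,\phi_F]^\vir_N$. The first two squares give
\[
\pi_1^!c_*(e_0\cap[C'])=u_*\pi_1'^![C']=u_*\pi_2'^![Q']=\pi_2^!f_*(e_Y\cap[Q']),
\]
and the last two give
\[
\iota_*f_*[Q']=u_{1*}p'^![F,\phi_F]^\vir_N=p^!(e_1\cap[F,\phi_F]^\vir_N).
\]
All the maps commute with cap product by classes on $F$. Hence
\[
e_0\cap\beta=(p^!)^{-1}\iota_*f_*(e_Y\cap[Q'])=e_Ye_1\cap[F,\phi_F]^\vir_N.\qedhere
\]
\end{proof}

\section{Virtual localization}\label{sec:VirLoc}

We keep $X\subset Y$ and $\phi$ as in \S\ref{sec:VirClass}, and first recall the terms that occur in the theorem.

\begin{definition}[{\cite[Definition 6.3]{LevineVL}}]
Write $|X|^N$ for the union of those irreducible components of $X^{T_1}$ that are stable under $\sigma$, and $X^{T_1}_\ind$ for the union of those that are disjoint from their $\sigma$-translate. The action on $X$ is \emph{strict} if
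\[
X^{T_1}=|X|^N\amalg X^{T_1}_\ind,
\]
and $|X|^N$ is the disjoint union of $X^N$ and an $N$-stable closed subscheme on which $N/T_1$ acts freely.
\end{definition}

Assume that the action is strict. Let $Y_1,\dots,Y_s$ be the connected components of $Y^{T_1}$, and put $|X|^N_j=|X|^N\cap Y_j$. Each connected component of $|X|^N_j$ is $N$-stable, and so is $Y_j$ if $|X|^N_j$ is non-empty. Thus \S\ref{subsec:Fixed} applies to $F=|X|^N_j$ and $Z=Y_j$. In its notation, $\phi_j=\phi_F$ and $e_N(N^\vir_{i_j})=e_0e_1^{-1}$.

By definition, $M_0>0$ is an integer for which the map
\begin{equation}\label{eqn:Conc}
\sum_ji_{j*}\colon\bigoplus_j\sE^\BM_N(|X|^N_j,v)[1/M_0e]\to\sE^\BM_N(X,v)[1/M_0e]
\end{equation}
is bijective for twists $v$ on $X$. It exists by \cite[Theorem 8.6]{LevineAB}. We shall only use twists with determinant $\det E_\bullet$.

For $m>0$, let $\rho_m$ be the representation of $N$ with basis $b,\sigma b$, where $b$ has weight $m$. Let $\sV=\sV^\mov$ be a locally free sheaf on a connected $N$-scheme with trivial $T_1$-action. Its \emph{generic representation type} is $\sV^\gen=\bigoplus_{m>0}\rho_m^{\oplus r_m}$, where $r_m$ is the rank of $\sV_m$. By \cite[Lemma 9.3]{LevineAB}, the Euler class of $\sV^\gen$ is a positive integer times a power of $e$.\footnote{We read this up to sign, and after squaring both sides if $\det\sV^\gen$ is non-trivial. All we use is that $e(\sV^\gen)$ becomes invertible once $e$ and this integer are inverted.} Following \cite[Definition 6.6]{LevineVL}, let $M^X_j$ be the product of these integers for $E_0^\mov$ and $E_1^\mov$ on the connected components of $|X|^N_j$. Let $M^Y_j$ be the integer for the normal bundle of $Y_j$; only the $N$-stable $Y_j$ will play a role.

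The next lemma is essentially contained in \cite[Lemmas 8.5 and 9.3]{LevineAB}. We include a proof to show that nothing further has to be inverted, and that no strictness is required of $Y$.

\begin{lemma}\label{lem:Units}
Let $S$ be an $N$-scheme with trivial $T_1$-action.\\[2pt]
1. Suppose that $S$ is connected, and let $\sV=\sV^\mov$ be a locally free sheaf on $S$. If $e(\sV^\gen)$ becomes invertible on inverting $Me$, then so does $e(\sV)$.\\[2pt]
2. If each irreducible component of $S$ is disjoint from its $\sigma$-translate, then $\sE^\BM_N(S,v)[1/e]=0$ for all $v$.
\end{lemma}

\begin{proof}
Suppose that an equivariant cohomology class $x$ vanishes on each of $l$ open $N$-stable subschemes covering $S$. On each $S_n$, the class $x$ lifts to cohomology with supports in each of the $l$ complements, so $x^l$ lifts to cohomology with empty support. Hence $x^l=0$.

1. Given $y\in S$, the points $y$ and $\sigma y$ lie in a common affine open subscheme. The sheaves $\sV_m$ have constant rank, so they are free on a neighborhood $U$ of these two points. Replacing $U$ by $U\cap\sigma U$, we may assume that $U$ is $N$-stable. Bases of the $\sV_m|_U$ for $m>0$, together with their $\sigma$-translates, give an equivariant isomorphism $\sV|_U\cong\sO_U\otimes_k\sV^\gen$. By \S\ref{subsec:Twists}, the square of an Euler class of rank $r$ lies naturally in $\sE_N(S,\sO^{2r})$. The class $e(\sV)^2-e(\sV^\gen)^2$ vanishes on each such $U$, so it is nilpotent. Thus $e(\sV)^2$ becomes invertible.

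2. Given $y\in S$, let $U$ be the complement of the irreducible components that miss $y$. Then $U\cap\sigma U=\emptyset$, since a component meeting $U\cap\sigma U$ and its $\sigma$-translate would both contain $y$. So $U\amalg\sigma U$ maps equivariantly to $N/T_1$. The class $e$ vanishes on $N/T_1$, because $H^2(BT_1,\sW)=0$; see \cite[Introduction]{LevineAB}. Hence $e$ is nilpotent on $S$.
\end{proof}

\begin{theorem}[Virtual localization]\label{thm:VirLoc}
Let $X\subset Y$ be a closed immersion of $N$-schemes, with $Y$ smooth and the action on $X$ strict. Let $\phi\colon E_\bullet\to L_{X/k}$ be an $N$-linearized perfect obstruction theory, and put $M=M_0\cdot\prod_{i,j}M^X_jM^Y_i$. Then
\[
[X,\phi]^\vir_N=\sum_{j=1}^s i_{j*}\big([|X|^N_j,\phi_j]^\vir_N\cap e_N(N^\vir_{i_j})^{-1}\big)
\]
in $\sE^\BM_N(X,E_\bullet)[1/Me]$.
\end{theorem}

\begin{proof}
By \eqref{eqn:Conc}, after inverting $Me$ we can write $[X,\phi]^\vir_N=\sum_li_{l*}\alpha_l$. Fix $j$ with $F=|X|^N_j$ non-empty, let $g\colon Z=Y_j\to Y$ be the inclusion, and use the notation of \S\ref{subsec:Fixed}. By Lemma~\ref{lem:Units}(1), the classes $e_0$, $e_1$ and $e_Y$ become invertible on inverting $Me$. We must show that
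\begin{equation}\label{eqn:Goal}
\alpha_j=e_0^{-1}e_1\cap[F,\phi_F]^\vir_N.
\end{equation}

\medskip\noindent{\bf Step 1.} We construct a cohomology class on $Y$ that is supported on $Z$. We cannot simply push forward $[Z]$, since its twist need not extend to $Y$, so we first multiply it by an Euler class.

Let $r$ be the rank of $\sN$. The twist $\sO^{2r}-2\sN$ has rank zero and its determinant is a square. Multiplying $e_Y$ by its Thom class gives a class $\epsilon\in\sE_N(Z,\sO^{2r}-\sN)$, which becomes invertible on inverting $Me$. The twist of $\epsilon\cap[Z]$ is $\Omega_Y|_Z-\sO^{2r}$, which does extend to $Y$. By (P4), there is a class $\theta\in\sE_N(Y,\sO^{2r})$ with
\begin{equation}\label{eqn:Theta}
\theta\cap[Y]=g_*(\epsilon\cap[Z]),\qquad\theta|_Z=\epsilon e_Y,\qquad\theta|_{Y\setminus Z}=0.
\end{equation}

\medskip\noindent{\bf Step 2.} We apply $\Psi_X\circ\spe_{X/Y}$ to the first identity of \eqref{eqn:Theta}. Using Lemma~\ref{lem:Sp}(1) on the left, and both parts of that lemma on the right, we get
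\[
\theta\cap[X,\phi]^\vir_N=\Psi_X\,\tilde g_*(\epsilon\cap[C_{X\cap Z/Z}]).
\]
We have $X\cap Z=F\amalg F'$ with $F'\subset X^{T_1}_\ind$. Accordingly, $C_{X\cap Z/Z}$ is the disjoint union of $C_{F/Z}\subset C|_F$ and $C_{F'/Z}\subset C|_{F'}$, and its class restricts to their classes. By \eqref{eqn:PsiPush}, the right-hand side is the sum of $i_{j*}(\epsilon\cap\beta)$, with $\beta$ as in Proposition~\ref{prop:Fixed}, and a class pushed forward from $X^{T_1}_\ind$. By Lemma~\ref{lem:Units}(2), the second term vanishes once $Me$ is inverted, leaving
\begin{equation}\label{eqn:First}
\theta\cap[X,\phi]^\vir_N=i_{j*}(\epsilon\cap\beta).
\end{equation}

\medskip\noindent{\bf Step 3.} The other two identities of \eqref{eqn:Theta} and (P1) give
\[
\theta\cap[X,\phi]^\vir_N=\sum_li_{l*}(\theta\cap\alpha_l)=i_{j*}(\epsilon e_Y\cap\alpha_j).
\]
Compare this with \eqref{eqn:First}. The map $i_{j*}$ is injective by \eqref{eqn:Conc} and $\epsilon$ is invertible, so $e_Y\cap\alpha_j=\beta$. By Proposition~\ref{prop:Fixed},
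\[
e_0e_Y\cap\alpha_j=e_Ye_1\cap[F,\phi_F]^\vir_N.
\]
Dividing by $e_0e_Y$ gives \eqref{eqn:Goal}.
\end{proof}

\begin{remark}
Strictness can be dropped if $|X|^N$ is replaced by the union of the $N$-stable \emph{connected} components of $X^{T_1}$. Lemma~\ref{lem:Units}(2) applies to the union of the remaining components. In characteristic $\neq2$, push-forward along $X^{T_1}\to X$ becomes bijective on inverting $M_0e$ for some $M_0>0$, with no condition on the action; this is the case $n=1$ of the localization theorem for $N^n$ in \cite[Introduction]{LevineAB}. So \eqref{eqn:Conc} holds, and the proof above applies unchanged.
\end{remark}

\end{document}
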